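\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}

\title{\Large Optimal interim decisions in randomized trials with short-term
outcomes and baseline covariates, without modelling assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short-term endpoints and baseline covariates can sharpen the interim analysis
of a trial whose primary endpoint is observed late. Van Lancker, Vandebosch and
Vansteelandt (2019) established independent increments between one such analysis
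and the unadjusted final analysis, even under misspecified prediction models.
Later work obtains independent increments at any fixed number of analyses, but
guarantees efficiency only under correct models. We remove both restrictions.
We construct an estimator whose score statistic is asymptotically a Brownian
motion in information time, simultaneously at all analysis times and uniformly
over nonparametric classes of distributions. It attains the semiparametric
variance bound at every analysis, for every distribution with finite outcome
variance. We then prove a converse: no adaptive procedure, whatever use it makes
of the interim data, improves in the local asymptotic minimax sense on the
procedures that use this statistic alone. Finally, we quantify how the usual
combination test can exceed its level when the sample size depends on short-term
outcomes, and give a modification that allows the use of all interim data.
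\end{abstract}

\section{Introduction}
Conditional power, stopping boundaries and sample size reassessment all rest on
one approximation: the score statistic behaves as a Brownian motion in
information time (Lan and Wittes, 1988). This holds for efficient estimators
(Scharfstein et al., 1997; Jennison and Turnbull, 1997). When the primary
endpoint is delayed, however, efficiency requires predicting it for patients who
are still in follow-up, and the prediction models may be wrong.

Van Lancker et al.\ (2019) showed that misspecification is harmless when their
interim estimator is paired with the unadjusted final estimator. Between two
interim analyses, independent increments can fail (see Section~4). Tsiatis and
Davidian (2022) treat continuous follow-up, and derive independent increments
for the optimal augmentation, which involves unknown regression functions.
Van Lancker et al.\ (2022) and Tsiatis and Davidian (2025) restore the property
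for general estimators by combining them linearly over a fixed number of
analyses. This orthogonalization never increases the variance, but it need not
recover information that the models miss.

Two concerns thus remain. First, is there an estimator with Brownian behaviour
at all times that is efficient whatever the distribution? Second, efficiency at
each separate analysis does not show that the estimator is an adequate basis for
a \emph{sequence} of decisions. Could a design that consults the short-term
outcomes in some other way do better? Hampson and Jennison (2013) optimize
designs for delayed responses within a normal model. Hirano and Porter (2023)
give limit experiments for sequential decisions, and Adusumilli (2023) reduces
tests to efficient scores when outcomes are observed immediately. With patients
in follow-up there is an added obstacle: the least favourable submodel changes
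from one analysis to the next.

In this paper, we settle both questions. Theorems~\ref{t:gauss}
and~\ref{t:eff} provide the estimator, and Theorem~\ref{t:opt} shows that
nothing is lost by basing all decisions on it. Together they reduce the
nonparametric design problem, asymptotically, to that of a single Brownian
motion with unknown drift. Theorem~\ref{t:ssr} deals with sample sizes that
nevertheless depend on other interim data, a danger pointed out by Bauer and
Posch (2004). All proofs are in the Appendix.

\subsection{Motivating Example}
The tuberculosis trial considered by Van Lancker et al.\ (2019) has culture
conversion at week 60 as its primary endpoint and conversion at week 16 as a
short-term endpoint. In one of their scenarios, an interim analysis finds 407
patients with complete data, 164 with data up to week 16 and 60 with baseline
data only. A monitoring committee may wish to look again later, to adjust the
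final analysis for covariates, and to take the week 16 results into account when
it revises the sample size. The results below allow each of these.

\section{Setting and Estimation}
\subsection{Trial Design}
Number the patients in order of entry, and let their complete records
$O_1,O_2,\dots$ be i.i.d.\ with distribution $P$. The part of a record that is
available $s$ time units after randomization generates a $\sigma$-field $\cH_s$,
$0\le s\le L$. These $\sigma$-fields are increasing and countably generated,
which covers scheduled visits as well as continuously observed event histories.
Here $\cH_0$ is generated by the covariates $\bm Z$ and the treatment
$A\in\{0,1\}$, and $\cH_L$ by the whole record, including the primary endpoint
$Y$. Treatment is independent of $\bm Z$, with known $\pi=P(A=1)\in(0,1)$. With
$W=A/\pi-(1-A)/(1-\pi)$, the treatment effect is
\[
\theta=E(Y\mid A=1)-E(Y\mid A=0)=E(WY).
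\]
We test $\theta=0$ against $\theta>0$ at level $\alpha$, and let $n\to\infty$.
For fixed $0<\epsilon<R$, at most $Rn$ patients are recruited, and no analysis
takes place before $m=\lfloor\epsilon n\rfloor$ have completed follow-up.

Put $\mu_s=E(Y\mid\cH_s)$ and
\[
G^*_s=\mu_0(\bm Z,1)-\mu_0(\bm Z,0)+W\{\mu_s-\mu_0(\bm Z,A)\},\qquad
G^*_{-\infty}=\theta .
\]
Let $\rho^*(s)=E\{(G^*_L-G^*_s)^2\}$ and $\sigma_*^2=\var(G^*_L)$. Throughout,
$\cM$ is any class of distributions on which $Y^2$ is uniformly integrable and
$\sigma_*$ is bounded away from zero. Any single distribution with
$E(Y^2)<\infty$ and $\sigma_*>0$ forms such a class. For binary $Y$, so do all
distributions with $\sigma_*$ above a positive constant.

A \emph{profile} is a nonincreasing function
$u:(0,\infty)\to\{-\infty\}\cup[0,L]$ that equals $L$ on $(0,\epsilon]$ and
$-\infty$ beyond $R$, and takes each value in $[0,L)$ at most once. At an
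analysis with profile $u$, patient $i$ has follow-up time $u(i/n)$, where
$-\infty$ means not recruited. The semiparametric variance bound for
$\sqrt n(\hat\theta-\theta)$ at this analysis is
\begin{equation}\label{bound}
\cV(u)=\int_0^\infty \rho^*\{u(x)\}\,x^{-2}\,dx .
\end{equation}
This is the bound for monotone missing data (Robins et al., 1994; Tsiatis and
Davidian, 2022), in a form that is derived in Appendix D.1.

\subsection{Effect Estimates at the Interim Analysis}
Choose times $0=s_0<\dots<s_K=L$ and finite partitions
$\cP_0,\dots,\cP_{K-1}$ of the records into strata. Each partition refines the
previous one, the strata of $\cP_k$ belong to $\cH_{s_k}$, and $\cP_0$ crosses
the treatment arm with a partition of the values of $\bm Z$. Let $q$ be the
number of strata in $\cP_{K-1}$, and let $Y^B$ be $Y$ clipped to $[-B,B]$. These
choices may depend on $n$, subject only to
\begin{equation}\tag{S}
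B\to\infty,\qquad K+B=n^{o(1)},\qquad q\le n^{1-c}\ \text{ for some }c>0 .
\end{equation}
At a given analysis, let $n_k$ patients have follow-up time at least $s_k$. The
vector $\bm n=(n_0,\dots,n_K)$ then lies in the set $\mathcal N$ of integer
vectors with $Rn\ge n_0\ge\dots\ge n_K\ge m$. The estimator is computed as
follows.
\begin{enumerate}
\item For $k<K$, let $\hat f_{k,i}$ be the mean of $Y^B$ over those of the first
$m$ patients who share the $\cP_k$-stratum of patient $i$ and whose number has
the opposite parity to $i$. An empty mean is zero. Put $\hat f_{K,i}=Y_i$.
\item Let $\hat f_{0,i}(a)$ be the baseline prediction with the arm set to $a$.
Put $\hat G_{-1,i}=0$ and
\[
\hat G_{k,i}=\hat f_{0,i}(1)-\hat f_{0,i}(0)+W_i(\hat f_{k,i}-\hat f_{0,i}),
\qquad 0\le k\le K .
\]
\item With $\hat v_k$ the sample variance of $\hat G_{k,i}-\hat G_{k-1,i}$ over
$i\le m$, compute
\[
\hat\theta(\bm n)=\sum_{k=0}^K\frac1{n_k}\sum_{i\le n_k}
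(\hat G_{k,i}-\hat G_{k-1,i}),\qquad
\hat V(\bm n)=\sum_{k=0}^K\frac{\hat v_k}{n_k}.
\]
\end{enumerate}
This is an augmented inverse probability weighted estimator (Robins et al.,
1994) with cross-fitting (Chernozhukov et al., 2018). The reason for using
means within \emph{nested} strata is given by the next proposition, which
concerns fixed predictions. We write $\bar a(j)=j^{-1}\sum_{i\le j}a(O_i)$, and
compare vectors coordinatewise.

\begin{proposition}\label{p:iff}
Let $G_0,\dots,G_K$ be square-integrable functions of a record, $G_{-1}=0$, and
$T(\bm n)=\sum_k\{\bar G_k(n_k)-\bar G_{k-1}(n_k)\}$. Consider the independent
increments property $\cov\{T(\bm n),T(\bm n')\}=\var\{T(\bm n')\}$, for
nonincreasing vectors $\bm n\le\bm n'$ of positive integers.
\begin{enumerate}
\item[(a)] It holds whenever $n'_0=\dots=n'_K$.
\item[(b)] It holds for all such pairs if and only if the differences
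$G_k-G_{k-1}$ are uncorrelated.
\end{enumerate}
\end{proposition}

Part (a) is the identity behind the result of Van Lancker et al.\ (2019).
Nested strata satisfy the condition in (b) for every distribution, because their
population means form a martingale. Specifically, put $f_k=E(Y^B\mid\cP_k)$ for
$k<K$ and $f_K=Y^B$. From here on, let $G_k$ be defined as in step 2 with $f$ in
place of $\hat f$, and put
\[
v_k=\var(G_k-G_{k-1}),\qquad \sigma^2=\sum_kv_k,\qquad
V(\bm n)=\sum_k v_k/n_k .
\]

\begin{theorem}\label{t:gauss}
Assume (S). For each $n$ and $P\in\cM$ there are independent standard Brownian
motions $\mathbb W_0,\dots,\mathbb W_K$, on an extension of the probability
space, such that $\Gamma(\bm n)=\sum_k\sqrt{v_k}\,\mathbb W_k(n_k)/n_k$ satisfies
\[
\max_{\bm n\in\mathcal N}\sqrt n\,|\hat\theta(\bm n)-\theta-\Gamma(\bm n)|\to0,
\qquad
\max_{\bm n\in\mathcal N}|\hat V(\bm n)/V(\bm n)-1|\to0
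\]
in probability. The convergence is uniform over $P\in\cM$ and over all
stratifications with the given $K$, $B$ and $q$. Moreover,
$\cov\{\Gamma(\bm n),\Gamma(\bm n')\}=V(\bm n')$ whenever $\bm n\le\bm n'$.
\end{theorem}

The maxima cover all analysis times under all recruitment patterns. Because of
the uniformity, the strata may be learned by any algorithm from independent
data, such as an earlier trial or $o(n)$ initial patients who are then set
aside. One may, for instance, bin the predictions of a working model, as in
histogram calibration (Zadrozny and Elkan, 2001). The algorithm need not be
consistent, or even converge.

\subsubsection{Precision Gain}
Take countable families of events that generate $\sigma(\bm Z)$ and each $\cH_s$
with rational $s\in(0,L)$. List them in one sequence $F_1,F_2,\dots$, and let
$t_j$ be the time of the family from which $F_j$ was taken, with time $0$ for
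$\sigma(\bm Z)$. The partition in force at time $s\in[s_k,s_{k+1})$ is $\cP_k$.
We call a sequence of stratifications \emph{exhaustive} if each $F_j$ is, for all
large $n$, a union of strata in force at time $t_j$.

Exhaustive stratifications that satisfy (S) always exist and need not depend on
$P$. Take $B=\log n$, and stratify at time $s$ by $A$ and by the events $F_j$ with
$j\le\frac12\log_2n$ and $t_j\le s$. Learned strata may be added as long as (S)
holds.

\begin{theorem}\label{t:eff}
Let the stratifications be exhaustive and satisfy (S). For every $P$ with
$E(Y^2)<\infty$ and $\sigma_*>0$, and at an analysis with any profile $u$,
\[
nV(\bm n)\to\cV(u),\qquad
\sqrt n\{\hat\theta(\bm n)-\theta\}\to N\{0,\cV(u)\}\ \text{ in distribution}.
\]
\end{theorem}

Hence no regular estimator, orthogonalized or not, has a smaller asymptotic
variance at any analysis. No smoothness or rate condition is involved. For a
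single analysis with complete outcomes, efficiency under comparably weak
conditions was obtained by Rafi (2023).

\section{Interim Analysis}
\subsection{Futility Stopping Based on Conditional Power}
Define the scaled information $I=1/(nV)$, its estimate $\hat I=1/(n\hat V)$, and
the score statistic $\hat S=\sqrt n\,\hat\theta\,\hat I$.

\begin{corollary}\label{c:bm}
Assume (S). Let $\tau\mapsto\bm n(\tau)\in\mathcal N$ be nondecreasing in
calendar time and independent of the records. There is a standard Brownian
motion $\mathbb B$ such that
\[
\sup_\tau\big|\hat S(\tau)-\sqrt n\,\theta\, I(\tau)-\mathbb B\{I(\tau)\}\big|\to0
\]
in probability, uniformly over the $P\in\cM$ for which $\sqrt n|\theta|$ is below
a fixed bound.
\end{corollary}

The number of analyses is therefore unrestricted. A continuous boundary designed
for Brownian motion may be inspected after every observation, or at times chosen
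from the data. Likewise, let $Z_t=\hat\theta/\hat V^{1/2}$ at information fraction
$t$, and let $\vartheta$ be the assumed mean of the final $Z$-statistic. The usual
formula
\[
CP_t=1-\Phi\left\{\frac{z_{1-\alpha}-\sqrt t\,Z_t-\vartheta(1-t)}{\sqrt{1-t}}\right\}
\]
gives the power of the covariate-adjusted final test in the Brownian limit,
conditional on the current and all earlier statistics.

\subsection{Sample Size Reassessment Based on Conditional Power}
Consider an interim analysis at a nonrandom $\bm n$, with $n'=n_0$ patients
recruited and statistic $Z_t$. Put $\hat\sigma^2=\sum_k\hat v_k$ and
$n_H=\hat\sigma^2/\hat V(\bm n)$, so that $n_H\le n'$. For a final sample size $N$
and a fixed weight $w\in(0,1)$, the combination test of Van Lancker et al.\ (2019)
rejects when
\begin{equation}\label{comb}
\sqrt w\,Z_t+\sqrt{1-w}\;\frac{\sqrt N Z_{[N]}-\sqrt{n_H}\,Z_t}{\sqrt{N-n_H}}
\ge z_{1-\alpha},\qquad
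Z_{[N]}=\frac{\sum_{i\le N}\hat G_{K,i}}{\hat\sigma\sqrt N}.
\end{equation}
For $N>n'$, this is the same as $Z^{\rm new}_N\ge b(N)$, where
\[
Z^{\rm new}_N=\frac{\sum_{n'<i\le N}\hat G_{K,i}}{\hat\sigma\sqrt{N-n'}},\qquad
b(N)=\frac{\sqrt{\frac{N-n_H}{1-w}}\,(z_{1-\alpha}-\sqrt w Z_t)
+\sqrt{n_H}\,Z_t-\sqrt{n'}\,Z_{[n']}}{\sqrt{N-n'}} .
\]
Let the protocol prescribe $N^\circ=n'+\lceil n\,a(Z_t)\rceil\le Rn$, for instance
on the basis of conditional power. Here $a$ is continuous almost everywhere and
$a\ge\delta$ for some $\delta>0$.

\begin{theorem}\label{t:ssr}
Assume (S) and $\theta=0$.
\begin{enumerate}
\item[(a)] Let $N\in[n'+\delta n,Rn]$ be any function of the first $n'$ records
and of information independent of the trial. The test that rejects when
$Z^{\rm new}_N\ge b(N^\circ)$ has rejection probability tending to $\alpha$,
uniformly over these functions and over the null distributions in $\cM$. It
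coincides with \eqref{comb} when $N=N^\circ$.
\item[(b)] Fix $P\in\cM$ with $Y$ bounded, fix the strata, and let $n_k/n\to x_k$.
Put $x_A=\sum_kv_kx_k/\sigma^2$ and $x_H=\sigma^2/\sum_k(v_k/x_k)$, and suppose
$x_A>x_H$. Take finitely many, and at least two, distinct values $y_j\in[x_0,R]$,
and final sample sizes $N_j\in[n',Rn]$ with $N_j/n\to y_j$. There is a rule for
choosing among them from the interim data under which the rejection probability
of \eqref{comb} tends to
\begin{equation}\label{infl}
E\max_j\left[1-\Phi\left\{
\frac{z_{1-\alpha}-\sqrt w\,\zeta-\kappa_j\sqrt{1-w}\,\zeta'}
{\sqrt{(1-w)(1-\kappa_j^2)}}\right\}\right]>\alpha,\qquad
\kappa_j^2=\frac{x_A-x_H}{y_j-x_H},
\end{equation}
where $\zeta$ and $\zeta'$ are independent standard normal variables.
\end{enumerate}
\end{theorem}

The quantities $x_A$ and $x_H$ are an arithmetic and a harmonic mean. They differ
unless all $x_k$ with $v_k>0$ are equal, and correct predictions do not remove
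the inflation. The remedy in (a) is to keep the threshold of the \emph{planned}
sample size, which costs nothing when the plan is followed. It applies the
conditional error principle (M\"uller and Sch\"afer, 2001) with patient-wise
separation, an idea taken from Irle and Sch\"afer (2012) and Magirr et al.\
(2014). Stopping for futility, on any grounds, can only lower the level.

\subsection{Optimal Interim Decisions}
We describe the options open to a trial by a finite rooted tree. An inner node
$\nu$ is an analysis with profile $u_\nu\ge u_{\nu^-}$, where $\nu^-$ is the parent
of $\nu$. A leaf $\ell$ is a terminal decision. Moving to a child may thus
represent a choice of the next analysis time, a change of the recruitment rate
or sample size, or stopping with or without rejection. A \emph{procedure} selects
a child at each analysis as an arbitrary, possibly randomized, function of all
data observed so far.

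In the \emph{Brownian model} with information levels $I_\nu$, one observes only
$S_\nu=hI_\nu+\mathbb B(I_\nu)$ at analysis $\nu$. A \emph{Brownian rule} selects
children using the values of $(S,I)$ seen so far. It is applied to the trial by
substituting $(\hat S,\hat I)$.

\begin{corollary}\label{c:tree}
Assume (S), and let $P_n\in\cM$ be such that $\sqrt n\,\theta\to h$ and $I\to I_\nu$
at each analysis $\nu$. Consider a Brownian rule that is continuous in $(S,I)$ at
almost every observation of the Brownian model. Its leaf probabilities in the
trial converge to those in the Brownian model.
\end{corollary}

For the converse, fix $P_0$ with $\theta=0$, $E_0(Y^2)<\infty$ and $\sigma_*>0$, and
take $I_\nu=1/\cV(u_\nu)$. Let $\cG$ be the set of bounded functions $g$ of a
record with $E_0(g)=0$ and $E_0(g\mid\bm Z,A)=E_0(g\mid\bm Z)$. The distribution
$dP_{n,g}=(1+g/\sqrt n)\,dP_0$ respects the randomization and has treatment effect
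$h(g)/\sqrt n$, where $h(g)=E_0(WYg)$.

A \emph{criterion} consists of an effect size $h_j$ and a real cost $c_j(\ell)$ on
the leaves. Type I error, Type II error, expected sample size and expected
duration are all of this form. Given finitely many criteria and a sequence of
procedures, define
\[
r_j=\sup_{g\in\cG:\,h(g)=h_j}\ \limsup_{n\to\infty}E_{n,g}\{c_j(\ell)\},\qquad
\cR=\inf_{\text{Brownian rules}}\ \sum_jE_{h_j}\{c_j(\ell)\}.
\]

\begin{theorem}\label{t:opt}
Let $\hat S$ be based on exhaustive stratifications that satisfy (S).
\begin{enumerate}
\item[(a)] Every sequence of procedures has $\sum_jr_j\ge\cR$.
\item[(b)] Equality is attained by applying a Brownian rule to $\hat S$. The rule
depends on $P_0$ only through the $I_\nu$, and its limiting costs depend on $g$
only through $h(g)$.
\item[(c)] For every sequence of procedures and every $\eta>0$, there is a
randomized Brownian rule which, applied to $\hat S$, has limiting cost at most
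$r_j+\eta$, for every $j$ and every $g$ with $h(g)=h_j$.
\end{enumerate}
\end{theorem}

Thus the level, power and expected sample size guaranteed by any design can be
matched simultaneously, to any accuracy, by one that looks only at $\hat S$.
Designs obtained by backward induction in the Brownian model (Eales and
Jennison, 1992; Hampson and Jennison, 2013) are in this sense optimal among
all procedures with the same options in the nonparametric trial.

Part (a) extends to continuous monitoring under a fixed recruitment curve, with
costs continuous in a bounded stopping time. Indeed, rounding the stopping time
up to a fine grid gives a procedure on a finite tree and changes the costs
arbitrarily little.

\section{Analytical Examples}
In the following examples there are no covariates, there is one short-term
endpoint $X$, and $(X,Y)$ has the same distribution in both arms. If the working
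model for $E(Y\mid X)$ converges to $p(X)$, the estimator of Van Lancker et al.\
(2019) is asymptotically equivalent to $T(\bm n)$ with $G_0=0$,
$G_1=W\{p(X)-E(Y)\}$ and $G_2=W\{Y-E(Y)\}$; see their Appendix A.3.

\subsection{Misspecified Working Models}
Let $X$ be uniform on $\{-1,0,1\}$, with success probabilities
$(0.55,0.65,0.95)$. A logistic model linear in $X$ converges to
$p=(0.5,0.75,0.9)$, since these values have linear logits and the residuals
$(0.05,-0.1,0.05)$ are orthogonal to $1$ and $X$. Then
$\cov(G_2-G_1,G_1)=-E(W^2)/600\ne0$. By Proposition~\ref{p:iff}, the assertion in
Appendix B of that paper that independent increments also hold between arbitrary
interim analyses does not survive misspecification.

Now let $Y=1$ exactly when $X=0$. The same working model converges to a constant.
The estimator is then asymptotically the complete-case estimator, with variance
$\sigma^2/n_2$, and orthogonalization leaves it unchanged. Stratifying on $X$ gives
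$\sigma^2/n_1$. The gain over orthogonalization of a given estimator can therefore
be arbitrarily large.

\subsection{Reassessment Using the Short-Term Endpoint}
Let $X$ and $Y$ be binary, let the working model be saturated, and let $x_0=x_1$.
The rule in Theorem~\ref{t:ssr}(b) then needs only $Z_t$ and the observed
difference in $X$ between the arms. The option $y_1=x_0$ of recruiting no further
patients has
\[
\kappa_1^2=\operatorname{corr}(X,Y)^2\,(1-x_2/x_1).
\]
Let the other option $y_2$ be the planned size, with weight $w=x_H/y_2$. As
$\kappa_1\to1$ and $y_2\to\infty$, expression \eqref{infl} tends to
$2\alpha-\alpha^2$. The level can thus almost double although the model is correct.

\section{Discussion}
With delayed outcomes, neither the validity nor the asymptotic optimality of
Brownian monitoring requires a correct prediction model. Nested strata secure
independent increments, and refining them secures efficiency.

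The results have limits. They are asymptotic, and we have not studied
finite-sample performance. Validity is uniform over $\cM$, but efficiency is
proved for each fixed distribution and its local alternatives. It may be
approached slowly, so well-chosen strata remain important in practice. Optimality
is minimax over the nuisance parameters: a procedure that assumes surrogacy may do
better where that assumption holds. Theorem~\ref{t:ssr}(a) covers one
reassessment, after which the recruited patients complete follow-up. We have
assumed throughout that the patient population is stable and that there is no
dropout.

\begin{thebibliography}{99}\small
\bibitem{a} Adusumilli, K. (2023). Optimal tests following sequential
experiments. arXiv:2305.00403.
\bibitem{b} Bauer, P., and Posch, M. (2004). Letter to the editor.
\emph{Statistics in Medicine} 23, 1333--1334.
\bibitem{c} Chernozhukov, V., et al.\ (2018). Double/debiased machine learning
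for treatment and structural parameters. \emph{Econometrics Journal} 21, C1--C68.
\bibitem{d} Eales, J.~D., and Jennison, C. (1992). An improved method for
deriving optimal one-sided group sequential tests. \emph{Biometrika} 79, 13--24.
\bibitem{e} Hampson, L.~V., and Jennison, C. (2013). Group sequential tests for
delayed responses. \emph{Journal of the Royal Statistical Society B} 75, 3--54.
\bibitem{f} Hirano, K., and Porter, J.~R. (2023). Asymptotic representations for
sequential decisions, adaptive experiments, and batched bandits.
arXiv:2302.03117.
\bibitem{g} Irle, S., and Sch\"afer, H. (2012). Interim design modifications in
time-to-event studies. \emph{JASA} 107, 341--348.
\bibitem{h} Jennison, C., and Turnbull, B.~W. (1997). Group-sequential analysis
incorporating covariate information. \emph{JASA} 92, 1330--1341.
\bibitem{i} Lan, K.~K.~G., and Wittes, J. (1988). The B-value: a tool for
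monitoring data. \emph{Biometrics} 44, 579--585.
\bibitem{j} Magirr, D., Jaki, T., Koenig, F., and Posch, M. (2014). Adaptive
survival trials. arXiv:1405.1569.
\bibitem{k} M\"uller, H.-H., and Sch\"afer, H. (2001). Adaptive group sequential
designs for clinical trials. \emph{Biometrics} 57, 886--891.
\bibitem{l} Pollard, D. (2002). \emph{A User's Guide to Measure Theoretic
Probability}. Cambridge University Press.
\bibitem{m} Rafi, A. (2023). Efficient semiparametric estimation of average
treatment effects under covariate adaptive randomization. arXiv:2305.08340.
\bibitem{n} Robins, J.~M., Rotnitzky, A., and Zhao, L.~P. (1994). Estimation of
regression coefficients when some regressors are not always observed.
\emph{JASA} 89, 846--866.
\bibitem{o} Scharfstein, D.~O., Tsiatis, A.~A., and Robins, J.~M. (1997).
Semiparametric efficiency and its implication on the design and analysis of
group-sequential studies. \emph{JASA} 92, 1342--1350.
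\bibitem{p} Tsiatis, A.~A., and Davidian, M. (2022). Group sequential methods
for interim monitoring of randomized clinical trials with time-lagged outcome.
arXiv:2204.10739.
\bibitem{q} Tsiatis, A.~A., and Davidian, M. (2025). Independent increments and
group sequential tests. arXiv:2506.15599.
\bibitem{r} van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge
University Press.
\bibitem{s} Van Lancker, K., Betz, J., and Rosenblum, M. (2022). Combining
covariate adjustment with group sequential, information adaptive designs to
improve randomized trial efficiency. arXiv:2201.12921.
\bibitem{t} Van Lancker, K., Vandebosch, A., and Vansteelandt, S. (2019).
Improving interim decisions in randomized trials by exploiting information on
short-term outcomes and prognostic baseline covariates. arXiv:1904.04876.
\bibitem{u} Zadrozny, B., and Elkan, C. (2001). Obtaining calibrated probability
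estimates from decision trees and naive Bayesian classifiers.
\emph{Proceedings of ICML}, 609--616.
\end{thebibliography}

\section*{Appendix}
\subsection*{Appendix A: The Interim Estimator}
Appendices A.1--A.3 prove Theorem~\ref{t:gauss}, and A.4 proves
Theorem~\ref{t:eff}. Constants $C$ depend only on $\pi$, $\epsilon$, $R$ and $\cM$,
and $\|\cdot\|$ is the $L^2$ norm.

\subsubsection*{Appendix A.1: Linearization}
For any function $f(\bm Z,a)$,
\begin{equation}\label{proj}
Wf(\bm Z,A)-f(\bm Z,1)+f(\bm Z,0)=W\{(1-\pi)f(\bm Z,1)+\pi f(\bm Z,0)\},
\end{equation}
and this has mean zero. For $f=\mu_0$ it is the projection of $WY$ on all
square-integrable variables $Wa(\bm Z)$. For $f=f_0$ it is the projection of
$WY^B$ on those with $a$ constant on the baseline strata.

The sequence $G_0,\dots,G_K$ is a martingale for $\cP_0,\dots,\cP_{K-1},\cH_L$, with
mean $\theta^B=E(WY^B)$. Hence $D_0=G_0-\theta^B$ and $D_k=G_k-G_{k-1}$, $k\ge1$, are
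centred and uncorrelated, with variances $v_k$ and $|D_k|\le CB$. Put
$\Delta=W(Y-Y^B)$. Then $E(\Delta)=\theta-\theta^B$, and $\|\Delta\|\to0$ uniformly on
$\cM$. The projection properties give $\sigma_*-\|\Delta\|\le\sigma\le C$. So for
large $n$, $nV$ is bounded away from zero and infinity on $\mathcal N$.

Suppose a stratum has probability $p$ and contains $M$ of the
$m'\ge\lfloor m/2\rfloor$ training patients. Given $M$, its estimated mean has mean
squared error at most $2B^2/(M+1)$, also when $M=0$. For binomial $M$ we have
$E\{1/(M+1)\}\le1/\{(m'+1)p\}$. Summing over strata with weights $p$ gives
\[
E[\{\hat f_{k,i}-f_k(O_i)\}^2]\le CB^2q/n,\qquad k<K .
\]
By randomization, the same bound holds for $\hat f_{0,i}(a)-f_0(\bm Z_i,a)$. Define
$e_{k,i}=\hat G_{k,i}-G_k(O_i)$ for $k<K$, and
$e_{K,i}=\hat G_{K,i}-G_K(O_i)-\Delta(O_i)$. Then $E(e_{k,i}^2)\le CB^2q/n$ for all $k$.

Given the training patients of the other parity, the $e_{k,i}$ with $i$ of a fixed
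parity are i.i.d. Let $a_k$ be the average of the two conditional means, one for
each parity. By \eqref{proj}, $a_K=0$. Apply Doob's inequality to each parity, and
note that the numbers of odd and even $i\le j$ differ by at most one. Treating
$\Delta$ by the same inequality, we obtain
\begin{equation}\label{doob}
\Big\|\max_{j\le Rn}\Big|\sum_{i\le j}(e_{k,i}-a_k)\Big|\Big\|\le CB\sqrt q,\qquad
\Big\|\max_{j\le Rn}\Big|\sum_{i\le j}\{\Delta(O_i)-E\Delta\}\Big|\Big\|
\le C\sqrt n\,\|\Delta\| .
\end{equation}
Rearranging the definition of $\hat\theta$ gives
\[
\hat\theta(\bm n)-\theta-\sum_k\bar D_k(n_k)
=\{\bar\Delta(n_K)-E\Delta\}+\bar e_K(n_K)
+\sum_{k<K}\{\bar e_k(n_k)-\bar e_k(n_{k+1})\}.
\]
The $a_k$ cancel in the last sum. By \eqref{doob}, the maximum over $\mathcal N$ of
$\sqrt n$ times the absolute value of this expression has norm at most
$C(KB\sqrt{q/n}+\|\Delta\|)$. This tends to zero by (S).

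\subsubsection*{Appendix A.2: Gaussian Approximation}
We use Yurinskii's coupling (Pollard, 2002, Chapter 10, Theorem 10). Let $\xi_i$
be independent centred vectors in $\mathbb R^d$, let $\delta>0$, and put
$\lambda=d\,\delta^{-3}\sum_iE|\xi_i|^3$. There is a centred normal vector $\Xi$ with
the covariance of $\sum_i\xi_i$ such that
\[
P\Big(\Big|\sum_i\xi_i-\Xi\Big|>3\delta\Big)\le C_0\lambda(1+|\log\lambda|/d),
\]
where $C_0$ is a universal constant.

Divide the patients into $J=\lceil n^{1/8}\rceil$ consecutive blocks of length
$\lceil Rn/J\rceil$. Let $\xi_i\in\mathbb R^{J(K+1)}$ contain $(D_0,\dots,D_K)(O_i)$ in
the positions for the block of patient $i$, and zero elsewhere. With
$\delta=n^{2/5}$, we have $\lambda\le n^{9/8-6/5+o(1)}\to0$. The coordinates of $\Xi$
are independent because the $D_k$ are uncorrelated. By inserting Brownian bridges,
we can therefore realize them as the block increments of
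$\sqrt{v_k}\,\mathbb W_k$, with independent $\mathbb W_k$.

With probability tending to one, $\sum_{i\le j}D_k(O_i)$ and
$\sqrt{v_k}\,\mathbb W_k(j)$ then differ at all block ends by at most
$3\sqrt J\delta\le Cn^{0.4625}$. Within a given block, either process moves by more
than $n^{0.45}$ with probability at most $\exp(-n^{0.9-7/8-o(1)})$. This follows
from Hoeffding's maximal inequality and the reflection principle. A union bound
over blocks and over $k$ gives, with probability tending to one,
\[
\max_{\mathcal N}\sqrt n\,\Big|\sum_k\bar D_k(n_k)-\Gamma(\bm n)\Big|
\le C(K+1)\,n^{-0.0375}\to0 .
\]
Finally, $\cov\{\Gamma(\bm n),\Gamma(\bm n')\}=\sum_kv_k/\max(n_k,n'_k)$, which is
$V(\bm n')$ when $\bm n\le\bm n'$.

\subsubsection*{Appendix A.3: The Variance Estimator}
Let $\tilde v_k$ be the sample variance of $D_k(O_i)$ over $i\le m$. Then
$E\sum_k|\tilde v_k-v_k|\le CKB^2n^{-1/2}$. The triangle inequality for sample
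standard deviations gives
\[
E\sum_k(\hat v_k^{1/2}-\tilde v_k^{1/2})^2\le C(KB^2q/n+\|\Delta\|^2).
\]
Since $\sum_kv_k\le C$, the Cauchy--Schwarz inequality yields
$\sum_k|\hat v_k-v_k|\to0$ in probability. As
$n|\hat V-V|\le(n/m)\sum_k|\hat v_k-v_k|$ and $nV$ is bounded below, the proof of
Theorem~\ref{t:gauss} is complete. All the bounds have the stated uniformity.
\qed

\subsubsection*{Appendix A.4: Efficiency}
For $s_k\le s<s_{k+1}$, put $\rho_n(s)=\sum_{l>k}v_l=E\{W^2(Y^B-f_k)^2\}$. Also put
$\rho_n(L)=0$ and $\rho_n(-\infty)=\sigma^2$. Since $1/j=\sum_{i>j}1/\{i(i-1)\}$,
\[
nV(\bm n)=n\sum_{i\ge2}\frac{\rho_n\{u(i/n)\}}{i(i-1)}
=\int_0^\infty\rho_n\{u(x)\}\,x^{-2}\,dx+O(1/n).
\]
The second equality holds because the functions $\rho_n\circ u$ are monotone,
uniformly bounded and zero on $(0,\epsilon]$.

Fix $0<s'<s<L$. For any $\sigma$-field $\mathcal F$ containing $\sigma(A)$, the
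conditional mean $E(Y\mid\mathcal F)$ minimizes $E\{W^2(Y-f)^2\}$ over
$\mathcal F$-measurable $f$. Since $\|\Delta\|\to0$, it follows that
$\liminf\rho_n(s)\ge\rho^*(s)$. Let $\mathcal F_j$ be generated by $A$ and the $F_i$
with $i\le j$ and $t_i\le s$. Exhaustiveness gives, for each $j$,
\[
\limsup\rho_n(s)\le E[W^2\{Y-E(Y\mid\mathcal F_j)\}^2].
\]
The $\mathcal F_j$ increase to a $\sigma$-field containing $\cH_{s'}$, so martingale
convergence gives $\limsup\rho_n(s)\le\rho^*(s')$. Hence $\rho_n(s)\to\rho^*(s)$
outside the countably many discontinuities of the monotone function $\rho^*$. The
same argument at time $0$ gives $f_0\to\mu_0$ in $L^2$, and so
$\sigma^2\to\sigma_*^2$.

Because $u$ takes each value in $[0,L)$ at most once, $\rho_n\circ u\to\rho^*\circ u$
almost everywhere. Dominated convergence gives $nV\to\cV(u)$, and
Theorem~\ref{t:gauss} gives asymptotic normality. \qed

\subsection*{Appendix B: Independent Increments Property}
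\emph{Proof of Proposition~\ref{p:iff}.}
With $c_{kl}=\cov(G_k-G_{k-1},G_l-G_{l-1})$, we have
\[
\cov\{T(\bm n),T(\bm n')\}=\sum_{k,l}c_{kl}/\max(n_k,n'_l).
\]
This proves (a) and the sufficiency in (b). For necessity, fix $-1\le j<l<K$ and
an integer $a\ge1$. Let $n_k=2a$ for $k\le j$, let $n'_k=2a$ for $k\le l$, and set
all other entries equal to $a$. With $f=G_l-G_j$,
\[
T(\bm n)-T(\bm n')=\bar f(a)-\bar f(2a),\qquad
T(\bm n')=\bar G_l(2a)+\bar G_K(a)-\bar G_l(a).
\]
The covariance of these two variables is $\cov(G_K-G_l,G_l-G_j)/(2a)$. If it
vanishes for all $j<l$, then $G_K-G_l$ is uncorrelated with $G_0,\dots,G_l$. When
this holds for every $l$, the same is true of
$G_{l+1}-G_l=(G_K-G_l)-(G_K-G_{l+1})$. \qed

\medskip\noindent
\emph{Proof of Corollaries~\ref{c:bm} and~\ref{c:tree}.}
Condition on the sequence $\bm n(\tau)$. Along it, the centred Gaussian variables
$\sqrt n\,\Gamma I$ have covariance $\min(I,I')$. They can therefore be written as
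$\mathbb B(I)$, after extending the probability space. As $I$ is bounded, their
maximum absolute value is bounded in probability. Theorem~\ref{t:gauss} now gives
Corollary~\ref{c:bm}.

Reaching a given leaf is an event determined by $(\hat S,\hat I)$ along the branch
leading to it, and that branch is a nonrandom nondecreasing sequence in
$\mathcal N$. Corollary~\ref{c:tree} follows by the continuous mapping theorem.
\qed

\subsection*{Appendix C: Sample Size Reassessment}
\subsubsection*{Appendix C.1: Proof of Theorem~\ref{t:ssr}(a)}
Take any sequence of null distributions in $\cM$ and of rules for $N$. By
\eqref{doob} and $\hat\sigma/\sigma\to1$,
\[
Z^{\rm new}_N=\frac{\sum_{n'<i\le N}\{G_K(O_i)-\theta^B\}}{\sigma\sqrt{N-n'}}+o_P(1).
\]
Condition on the first $n'$ records and the external information. This fixes $N$
and $b(N^\circ)$, and leaves the summands i.i.d. By the Berry--Esseen theorem, the
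conditional distribution function of the leading term is within
$CB/\sqrt{\delta n}$ of $\Phi$. The rejection probability is therefore
$E[1-\Phi\{b(N^\circ)\}]+o(1)$, whatever the rule for $N$.

Pass to a subsequence along which $n'/n\to x'$ and $\sigma^2/(nV)\to x_H$. By
Theorem~\ref{t:gauss}, $(Z_t,Z_{[n']})$ converges to a standard bivariate normal
pair $(\zeta,\zeta_1)$ with correlation $\sqrt{x_H/x'}$. Let $\zeta_2$ be an
independent standard normal variable, and put $x=x'+a(\zeta)$. By the continuous
mapping theorem, the rejection probability tends to
\[
P\left\{\frac{\sqrt{x-x'}\,\zeta_2+\sqrt{x'}\,\zeta_1-\sqrt{x_H}\,\zeta}{\sqrt{x-x_H}}
\ge\frac{z_{1-\alpha}-\sqrt w\,\zeta}{\sqrt{1-w}}\right\}.
\]
Given $\zeta$, the variable on the left is standard normal, so this probability is
$\alpha$. Every subsequence has a further subsequence with this limit, which proves
uniform convergence. \qed

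\subsubsection*{Appendix C.2: Proof of Theorem~\ref{t:ssr}(b)}
The interim statistics $\sum_{i\le n_k}D_k(O_i)/(\sigma\sqrt n)$ converge jointly to
independent variables $\xi_k\sim N(0,v_kx_k/\sigma^2)$. By Appendix A.1, $Z_t$
converges jointly with them to $\zeta=\sqrt{x_H}\sum_k\xi_k/x_k$. The sum
$\sum_k\xi_k$ has variance $x_A$ and covariance $\sqrt{x_H}$ with $\zeta$. Hence
\[
\zeta'=\Big(\sum_k\xi_k-\sqrt{x_H}\,\zeta\Big)\Big/\sqrt{x_A-x_H}
\]
is standard normal and independent of $\zeta$. It is the limit of the corresponding
combination $Z'$ of the interim statistics.

At sample size $N_j$, the terms $D_k(O_i)$ with $n_k<i\le N_j$ add to $\sum_k\xi_k$ an
independent normal variable with variance $y_j-x_A$. This variance is positive,
because $x_A>x_H$ implies $x_A<x_0$. The second-stage statistic in \eqref{comb} thus
converges to $\kappa_j\zeta'+\sqrt{1-\kappa_j^2}\,\zeta_j$, with $\zeta_j$ standard
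normal and independent of $(\zeta,\zeta')$. The $j$th term in \eqref{infl} is the
resulting conditional rejection probability, and it has mean $\alpha$.

Choose the $j$ that maximizes this term at $(Z_t,Z')$. The $\kappa_j$ are distinct,
so ties have limiting probability zero, and the rejection probability converges to
the expectation in \eqref{infl}. The terms have equal means and are almost surely
distinct, so this expectation exceeds $\alpha$. \qed

\subsection*{Appendix D: Optimality}
Unless indicated otherwise, expectations are under $P_0$. Adding constants to the
costs, we may assume that they are nonnegative.

\subsubsection*{Appendix D.1: The Least Favourable Directions}
Let $\bar\cG$ be defined as $\cG$, with square-integrable functions in place of
bounded ones. The orthogonal projection on $\bar\cG$ is
$g\mapsto g-E(g\mid\bm Z,A)+E(g\mid\bm Z)-E(g)$. It preserves boundedness, so $\cG$ is
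dense in $\bar\cG$. For $g\in\bar\cG$, identity \eqref{proj} gives $h(g)=E(G^*_Lg)$.

Write $g[s]=E(g\mid\cH_s)$ and $g[-\infty]=0$, and note that $G^*_s=G^*_L[s]$. Define
the Fisher information at profile $u$, and a direction $\psi_u$, by
\[
J_u(g,g')=\int_0^\infty E\{g[u(y)]\,g'[u(y)]\}\,dy,\qquad
\psi_u=\int_0^\infty\{G^*_L-G^*_{u(x)}\}\,x^{-2}\,dx .
\]
The second integral is taken in $L^2$. Since $\psi_u[0]$ is a multiple of $G^*_0$, we
have $\psi_u\in\bar\cG$.

Fix $g\in\bar\cG$ and put $c(x)=E\{G^*_{u(x)}g\}$. This bounded function equals $h(g)$
on $(0,\epsilon]$ and vanishes beyond $R$. By iterated conditioning,
$E\{G^*_{u(x)}\,g[u(y)]\}=c\{\max(x,y)\}$. Therefore
\[
J_u(\psi_u,g)=\int_0^\infty\frac1{x^2}\int_0^x\{c(y)-c(x)\}\,dy\,dx
=\Big[-\frac1x\int_0^xc(y)\,dy\Big]_{x=0}^{x=\infty}=h(g).
\]
In particular, $J_u(\psi_u,\psi_u)=h(\psi_u)=\cV(u)$. By the Cauchy--Schwarz
inequality and density,
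\begin{equation}\label{lf}
\inf\{J_u(g,g):g\in\cG,\ h(g)=1\}=1/\cV(u).
\end{equation}
This identifies \eqref{bound} as the variance bound. The derivation applies at any
$P$, after centring $G^*_s$ and defining $h(g)=E(WYg)$.

\subsubsection*{Appendix D.2: The Brownian Problem}
Let $\bm I=(I_\nu)$ be any information levels that are nondecreasing along branches.
At the fictitious parent of the root, set the information and all statistics equal
to zero. With $\zeta$ standard normal, define for leaves $\ell$ and analyses $\nu$
\[
U_\ell(s)=\sum_jc_j(\ell)\,e^{h_js-h_j^2I_{\ell^-}/2},\qquad
U_\nu(s)=E\min_{\nu'\text{ child of }\nu}
U_{\nu'}\big(s+\sqrt{I_\nu-I_{\nu^-}}\,\zeta\big).
\]
The exponential is the likelihood ratio of drift $h_j$ against drift zero. The total
cost of a Brownian rule is thus the mean of $U_\ell(S_{\ell^-})$ under drift zero. By
backward induction, its minimum is $\cR(\bm I)=U_{\rm root}(0)$. It is attained by
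choosing at $\nu$ the first child, in a fixed order, that minimizes
$U_{\nu'}(S_\nu)$. All these functions grow at most exponentially, locally uniformly
in $\bm I$. So $\cR(\bm I)$ is continuous in $\bm I$, by dominated convergence.

Each $U_\nu$ is the minimum of finitely many real-analytic functions. This is clear
at a leaf. It follows by Gaussian convolution when $I_\nu>I_{\nu^-}$, and by induction
when $I_\nu=I_{\nu^-}$. Distinct analytic functions agree only on a discrete set, so
the optimal choice is locally constant outside a discrete set. The optimal rule
therefore meets the continuity condition of Corollary~\ref{c:tree}.

\subsubsection*{Appendix D.3: Proof of Theorem~\ref{t:opt}(a)}
We pass to a limit experiment, as in Hirano and Porter (2023), and remove the
nuisance parameters with a diffuse normal prior, as in the classical local minimax
theorem (van der Vaart, 1998, Chapter 8). The submodel is chosen large enough to be
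nearly least favourable at all analyses at once.

\emph{The submodel.} Fix $\eta>0$. By \eqref{lf}, choose for each analysis a
$g^\nu\in\cG$ with $h(g^\nu)=1$ and $J_{u_\nu}(g^\nu,g^\nu)\le I_\nu+\eta$. Let
$g^{(0)}=g^{\rm root}$, and let $g^{(1)},\dots,g^{(d)}$ list the differences
$g^\nu-g^{\rm root}$. For $\beta=(h,\gamma)\in\mathbb R\times\mathbb R^d$, put
$g^\beta=hg^{(0)}+\sum_l\gamma_lg^{(l)}$, so that $h(g^\beta)=h$. Let $J_\nu$ be the
matrix with $\beta^\top J_\nu\beta=J_{u_\nu}(g^\beta,g^\beta)$.

For fixed $\beta$ and large $n$, the likelihood ratio of $P_{n,g^\beta}$ against $P_0$,
for the data available at $\nu$, is
\[
\Lambda_{n,\nu}(\beta)=\prod_{i\le Rn}\big\{1+n^{-1/2}g^\beta[u_\nu(i/n)](O_i)\big\}
=\exp\big\{\beta^\top\xi_{n,\nu}-\tfrac12\beta^\top J_\nu\beta+o_P(1)\big\}.
\]
Here $\xi_{n,\nu}$ has coordinates $n^{-1/2}\sum_ig^{(l)}[u_\nu(i/n)](O_i)$, which are
bounded in $L^2$. The expansion follows from Taylor's formula and Chebyshev's
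inequality, since the $g^{(l)}$ are bounded. Also
$E\{\Lambda_{n,\nu}(\beta)^2\}\le\exp(R\|g^\beta\|^2)$, so the likelihood ratios are
uniformly integrable.

\emph{The limit.} Let $\phi_{n,\nu}$ indicate that the procedure reaches node $\nu$.
It is a function of the data at $\nu^-$ and of the independent randomization used by
the procedure. Along a subsequence, all the $\phi_{n,\nu}$ and $\xi_{n,\nu}$ converge
jointly in distribution, to $\phi_\nu$ and $\xi_\nu$. For each analysis, $\phi_\nu$ is
the sum of the $\phi_{\nu'}$ over its children. Put
$\Lambda_\nu(\beta)=\exp(\beta^\top\xi_\nu-\beta^\top J_\nu\beta/2)$. Uniform
integrability gives, for every $\gamma$,
\begin{equation}\label{cost}
\sum_\ell c_j(\ell)\,E\{\phi_\ell\Lambda_{\ell^-}(h_j,\gamma)\}
=\lim E_{n,g^{(h_j,\gamma)}}\{c_j(\ell)\}\le r_j .
\end{equation}
Likelihood ratios form a martingale along each branch. Passing to the limit, we
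obtain for every analysis $\nu$ and every $\beta$
\begin{equation}\label{mart}
E\{\phi_\nu F(\xi_{\nu^-})\Lambda_\nu(\beta)\}
=E\{\phi_\nu F(\xi_{\nu^-})\Lambda_{\nu^-}(\beta)\}.
\end{equation}
This holds first for bounded continuous $F$, and hence for all nonnegative
measurable $F$.

\emph{Removing the nuisance parameter.} Let $Q$ be the distribution of $d$
independent $N(0,\omega)$ variables. Completing the square gives
\[
\int\Lambda_\nu(h,\gamma)\,dQ(\gamma)=M_\nu\,e^{hS'_\nu-h^2I'_\nu/2},\qquad
I'_\nu=\min_\gamma\big\{(1,\gamma)J_\nu(1,\gamma)^\top+|\gamma|^2/\omega\big\},
\]
where $M_\nu>0$ and $S'_\nu$ are functions of $\xi_\nu$ that do not involve $h$. The
$I'_\nu$ are nondecreasing along branches. By \eqref{lf} and the choice of the
$g^\nu$, we have $I_\nu\le I'_\nu\le I_\nu+2\eta$ for all $\nu$ once $\omega$ is large.

In \eqref{mart}, replace $F$ by $Fe^{-hS'_{\nu^-}}$ and integrate over $\gamma$ with
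respect to $Q$. For every real $h$, this gives
\[
E\big\{\phi_\nu M_\nu F(\xi_{\nu^-})\,e^{h(S'_\nu-S'_{\nu^-})}\big\}
=e^{h^2(I'_\nu-I'_{\nu^-})/2}\,E\{\phi_\nu M_{\nu^-}F(\xi_{\nu^-})\}.
\]
We now use the uniqueness of Laplace transforms. Under the finite measure with
density $\phi_\nu M_\nu$, the increment $S'_\nu-S'_{\nu^-}$ is
$N(0,I'_\nu-I'_{\nu^-})$ and independent of $\xi_{\nu^-}$. Taking $h=0$ shows that
$\xi_{\nu^-}$ has the same distribution under this measure as under the density
$\phi_\nu M_{\nu^-}$.

\emph{Backward induction.} Let $U$ be as in Appendix D.2, with information levels
$\bm I'$. By the last paragraph,
\[
E\{\phi_\nu M_{\nu^-}U_\nu(S'_{\nu^-})\}
=E\Big\{\phi_\nu M_\nu\min_{\nu'}U_{\nu'}(S'_\nu)\Big\}
\le\sum_{\nu'}E\{\phi_{\nu'}M_\nu U_{\nu'}(S'_\nu)\},
\]
where $\nu'$ runs over the children of $\nu$. Iterate this from the root, at whose
parent $M=1$ and $S'=0$. Together with \eqref{cost}, this yields
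\[
\cR(\bm I')\le\sum_\ell E\{\phi_\ell M_{\ell^-}U_\ell(S'_{\ell^-})\}
=\sum_j\int\sum_\ell c_j(\ell)\,E\{\phi_\ell\Lambda_{\ell^-}(h_j,\gamma)\}\,dQ(\gamma)
\le\sum_jr_j .
\]
Letting $\eta\to0$ and using the continuity of $\cR(\cdot)$ proves (a). \qed

\subsubsection*{Appendix D.4: Proof of Theorem~\ref{t:opt}(b) and (c)}
Fix $g\in\cG$. For large $n$, the density of $P_{n,g}$ with respect to $P_0$ lies in
$[1/2,2]$. Since $\sigma_*^2$ is the minimum of $E[\{WY-Wa(\bm Z)-b\}^2]$ over
functions $a$ and constants $b$, these distributions form a class $\cM$.

By Theorems~\ref{t:gauss} and~\ref{t:eff}, $\hat I\to I_\nu$ at analysis $\nu$ under
$P_0$. The likelihood ratios of the first $\lfloor Rn\rfloor$ records are bounded in
$L^2$, so the same holds under $P_{n,g}$. Applying Theorem~\ref{t:gauss} under
$P_{n,g}$ shows that the nonrandom information $I$ also tends to $I_\nu$.
Corollary~\ref{c:tree}, applied to the optimal rule of Appendix D.2, proves (b).

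For (c), apply (b) to the costs $\lambda_jc_j$, for each vector $\bm\lambda\ge0$. Let
$\mathcal C$ be the closed convex hull of the vectors $(E_{h_j}\{c_j(\ell)\})_j$ of the
resulting rules. It is compact. Suppose that no point of $\mathcal C$ is
coordinatewise at most $\bm r=(r_j)_j$. Then a hyperplane strictly separates $\bm r$
from the sum of $\mathcal C$ and the nonnegative orthant. This gives a $\bm\lambda\ge0$
with
\[
\bm\lambda^\top\bm r<\min_{\bm x\in\mathcal C}\bm\lambda^\top\bm x ,
\]
which contradicts (a) for the costs $\lambda_jc_j$. So some point of $\mathcal C$ is at
most $\bm r$. A finite mixture of the rules approximates this point to within $\eta$
in every coordinate, and by (b) it has these limiting costs in the trial. \qed

\end{document}
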